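\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\widetilde{\Omega}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{A short proof of the gradient asymptotics for the perfect conductivity problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li, Li and Yang determined the singular part of the electric field between two nearly touching perfect conductors in dimensions two and three. We give a short proof of their formula, and of the energy expansion behind it, by differentiating with respect to the distance between the conductors. The argument rests on one barrier and on Hadamard's variational formula, and it yields smaller remainders.
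\end{abstract}

\section{Introduction and main results}

When two highly conducting inclusions of a composite almost touch, the electric field in the gap can be much stronger than the applied field. For applications one wants to know the profile of this concentration as well as its size. For inclusions of general shape in dimensions two and three, the profile was found by H.G. Li, Y.Y. Li and Z. Yang \cite{lly}. The purpose of this paper is to give a simpler proof of their result.

We begin with the geometry. Let $n=2,3$, write $x=(x',x_n)$, and let $\Omega$, $D_1^*$, $D_2^*$ be bounded open subsets of $\mathbb R^n$ with $C^{3,1}$ boundaries, such that $\overline{D_i^*}\subset\Omega$ and $\overline{D_1^*}\cap\overline{D_2^*}=\{0\}$. The axes are chosen so that $e_n$ is the inner normal of $D_1^*$ at the origin. For small $\e>0$ we pull the inclusions apart and set
$$
D_1=D_1^*+\frac\e2e_n,\qquad D_2=D_2^*-\frac\e2e_n,\qquad
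\Om=\Omega\setminus\overline{D_1\cup D_2}.
$$

The potential solves $\dv(a\nabla u)=0$, where $a=1$ in $\Om$ and $a$ is another constant in the inclusions. If that constant is positive and finite, then $\nabla u$ is bounded uniformly in $\e$, by the work of Bonnetier and Vogelius \cite{bv} and Li and Vogelius \cite{lv}. If it is infinite, the gradient is generically of order $\rho_n(\e)/\e$, where
$$
\rho_n(\e)=\begin{cases}\sqrt\e,&n=2,\\ |\log\e|^{-1},&n=3.\end{cases}
$$
See Ammari, Kang and Lim \cite{akl} and Yun \cite{y} for the plane, and Bao, Li and Yin \cite{bly} for all dimensions.

The singular term itself was identified by Kang, Lim and Yun for disks \cite{kly} and equal balls \cite{kly2}, and by Ammari, Ciraolo, Kang, Lee and Yun \cite{ackly} for convex planar inclusions. The formula of \cite{lly} covers general shapes, and for $n=3$ it goes beyond the leading order. H.G. Li \cite{li} later gave another derivation of the leading term. It quotes the energy expansion of \cite{lly} and has relative error $O(|\log\e|^{-1})$ when $n=3$. Dong, Yang and Zhu \cite{dyz} obtained the leading term for the $p$-Laplacian, with its coefficient determined up to $o(1)$. We refer to \cite{dy} for a recent survey. The only earlier proof of the full expansion known to us is the original one.

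That proof controls the gradient by an iteration of local energy estimates. It then compares the separated and the touching configurations quantitatively, using a dyadic family of barriers, a Kelvin transform, interpolation of higher derivatives, and a splitting of the energy at the scale $\e^{1/4}$. We replace the iteration by a single barrier, and we avoid the quantitative comparison by estimating the \emph{derivatives in $\e$} of the energies and fluxes. The reason this works is simple. Inserted directly into the energy, a bounded error in the gradient hides the constant term of the expansion. In the derivative of the energy, the same error contributes $O(1/\rho_n(\e))$, and this is integrable at $\e=0$.

We now fix the assumptions near the origin, which are those of \cite{lly}. There $D_1^*$ lies above the graph of $h_1$ and $D_2^*$ lies below the graph of $h_2$, where $h_i\in C^{3,1}(\{|x'|\le R_0\})$, $h_1>h_2$ for $x'\ne0'$, and
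\begin{equation}\label{h}
h_i(0')=0,\qquad \nabla_{x'}h_i(0')=0,\qquad \nabla^2_{x'}(h_1-h_2)(0')>0 .
\end{equation}
Denote the eigenvalues of this Hessian by $\lambda_1,\dots,\lambda_{n-1}$, and put
$$
\kappa_2=\frac{\sqrt2\,\pi}{\sqrt{\lambda_1}},\qquad
\kappa_3=\frac{2\pi}{\sqrt{\lambda_1\lambda_2}} .
$$
Throughout, $0<\e<\e_0$ for a small $\e_0<1/e$. The number $\e_0$, the constants $C$ and the constants implied by $O(\cdot)$ depend only on the fixed geometric data, and never on $\e$ or on the boundary values.

Given $\varphi\in C^0(\partial\Omega)$, let $v_0,v_1,v_2$ be the solutions of
\begin{equation}\label{v}
\begin{cases}
\Delta v_j=0&\text{in }\Om,\\
v_j=\delta_{ij}&\text{on }\partial D_i,\ i=1,2,\\
v_0=\varphi,\quad v_1=v_2=0&\text{on }\partial\Omega .
\end{cases}
\end{equation}
Our first result is the expansion of the energy.

\begin{theorem}\label{thm_energy}
There are constants $M_1,M_2$, independent of $\e$, such that
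$$
\left|\int_{\Om}|\nabla v_i|^2-\frac{\kappa_n}{\rho_n(\e)}-M_i\right|
\le\frac{C\e}{\rho_n(\e)}
=\begin{cases}C\sqrt\e,&n=2,\\ C\e|\log\e|,&n=3,\end{cases}
\qquad i=1,2.
$$
\end{theorem}

The perfect conductivity problem asks for a function $u\in C^0(\overline\Omega)$ and constants $C_1,C_2$ such that
\begin{equation}\label{u}
\begin{cases}
\Delta u=0&\text{in }\Om,\\
u=C_i&\text{on }\overline{D_i},\ i=1,2,\\
\int_{\partial D_i}\partial_\nu u=0,&i=1,2,\\
u=\varphi&\text{on }\partial\Omega .
\end{cases}
\end{equation}
The unit normal $\nu$ always points out of the background region, hence into the inclusions. Following \cite{bly}, we write
\begin{equation}\label{dec}
u=C_1v_1+C_2v_2+v_0\quad\text{in }\Om .
\end{equation}

For $0<r\le R_0$, the gap $\Omega_r\subset\Om$ and its width $\delta$ are given by
$$
\Omega_r=\Big\{|x'|<r,\ h_2(x')-\frac\e2<x_n<h_1(x')+\frac\e2\Big\},\qquad
\delta=\e+h_1(x')-h_2(x').
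$$
As in \cite{lly}, the singularity is described by a function $\bar u\in C^1(\Om)$ satisfying
\begin{equation}\label{ubar}
\bar u=\frac{x_n-h_2(x')+\e/2}{\delta}\quad\text{in }\Omega_{R_0},\qquad
|\nabla\bar u|\le C\quad\text{in }\Om\setminus\Omega_{R_0}.
\end{equation}

Its coefficient comes from the touching configuration. Let $v_j^*$ be the bounded solution of \eqref{v} in $\Om^*=\Omega\setminus\overline{D_1^*\cup D_2^*}$, with no condition imposed at the origin. Its existence and uniqueness are checked in Subsection \ref{sub_flux}. For $i=1,2$ put
$$
\alpha_i^*=-\int_{\partial\Omega}\partial_\nu v_i^*,\qquad
\beta_i^*=\int_{\partial D_i^*}\partial_\nu v_0^*,
$$
and define
\begin{equation}\label{Q}
Q[\varphi]=\alpha_1^*\beta_2^*-\alpha_2^*\beta_1^*,\qquad
\Theta=\kappa_n(\alpha_1^*+\alpha_2^*),\qquad
\widetilde M=\frac{(\alpha_1^*)^2}{\Theta}-\frac{M_1}{\kappa_n}.
\end{equation}
These three quantities coincide with those of \cite{lly}, and we shall see that $\Theta>0$. Finally, let $H$ be the harmonic function in $\Omega$ with boundary values $\varphi$. The main result is the following.

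\begin{theorem}\label{thm1}
Let $\varphi\in C^0(\partial\Omega)$ and let $u$ solve \eqref{u}. Then, in $\Om$,
\begin{itemize}
\item[(i)] for $n=2$,
$$
\nabla u=\frac{Q[\varphi]\sqrt\e}{\Theta}\,\nabla\bar u+\nabla H+O(1)\|\varphi\|_{C^0(\partial\Omega)};
$$
\item[(ii)] for $n=3$,
$$
\nabla u=\frac{Q[\varphi]}{\Theta}\,\frac{1}{|\log\e|-\widetilde M}\,\nabla\bar u+\nabla H+O(1)\|\varphi\|_{C^0(\partial\Omega)}.
$$
\end{itemize}
The term $\nabla H$ may be omitted in $\Om\cap\Omega'$ for any fixed $\Omega'\Subset\Omega$. It may be omitted in all of $\Om$ if $\varphi\in C^2(\partial\Omega)$ and the $C^0$ norm is replaced by the $C^2$ norm.
\end{theorem}

\begin{remark}
For $C^{k,1}$ boundaries, $k\ge3$, the remainder in \cite[Theorem 1.1]{lly} is of order $\e^{\frac14-\frac1{2k}}$ if $n=2$ and $\e^{\frac12-\frac1{2k}}|\log\e|$ if $n=3$. In \cite[Theorem 1.2]{lly}, an error $O(\e^{\frac12-\frac1{2k}}|\log\e|^{-1})$ is added to the factor $(|\log\e|-\widetilde M)^{-1}$. The estimates above are therefore stronger for every $k$.
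\end{remark}

\begin{remark}
Theorem \ref{thm1} corrects two details in the wording of \cite[Theorem 1.2]{lly}.

(a) The term $\nabla H$ is absent there. The proof in \cite{lly} covers the two situations in which we have said that it may be omitted. Up to $\partial\Omega$ and with the $C^0$ norm it is needed, because $u$ and $\varphi$ have the same tangential derivatives on $\partial\Omega$.

(b) The constant $\widetilde M$ is called positive there, but its sign depends on the unit of length. For $n=3$, dilation by $L$ multiplies $\e$, $\kappa_3$, $\alpha_i^*$ and the energies by $L$. It therefore adds $\log L$ to $M_1/\kappa_3$ and turns $\widetilde M$ into $\widetilde M-\log L$. No other constant can serve when $Q[\varphi]\neq0$, since the expansion at $x=0$ then determines $\widetilde M$.
\end{remark}

Several ingredients of the proof are borrowed. The linear system for $C_1,C_2$ and the passage to the limit in the fluxes go back to \cite{bly}; see also \cite{kleey}. The estimate in Proposition \ref{prop_grad} is known from \cite{bly,lly}, and the cancellation of the cubic term in Section \ref{sec_energy} is taken from \cite{lly}. Barriers in the gap were used in \cite{gn,cs}. Hadamard's formula \cite{had} and its proof by a change of variables are classical \cite[Chapter 5]{hp}. In electrostatics the formula expresses the force as a derivative of the capacitance coefficients (see \cite{lek} for spheres), and treating the gap as a family of parallel plates is Derjaguin's proximity approximation (see \cite{flm}). Our contribution is to bound the error in the force and integrate it in $\e$, which gives the energy expansion and the rates for all the fluxes at once. Apart from textbook facts on the Laplacian, everything we use is proved below.

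Section \ref{sec_main} first deduces Theorem \ref{thm1} from Theorem \ref{thm_energy} and two propositions, and then proves the propositions. Theorem \ref{thm_energy} is proved in Section \ref{sec_energy}, from Proposition \ref{prop_grad} and Lemma \ref{lem_had}.

\section{The proof of Theorem \ref{thm1}}\label{sec_main}

\subsection{The strategy of the proof}

By \eqref{h}, $\delta$ is comparable to $\e+|x'|^2$ for $|x'|\le R_0$. We shall use the elementary bounds
\begin{equation}\label{int}
\int_{|x'|<R_0}\frac{dx'}{\delta}\le\frac{C}{\rho_n(\e)},\qquad
\int_0^\e\frac{dt}{\rho_n(t)}\le\frac{2\e}{\rho_n(\e)} .
\end{equation}
Put $s=x_n-h_2(x')+\e/2$. The first $x'$-derivatives of $s$ and $\delta$ are $O(|x'|)=O(\delta^{1/2})$, and their second derivatives are bounded. Differentiating $\delta\bar u=s$ once and twice, and using $0<\bar u<1$, we get
\begin{equation}\label{dubar}
\partial_{x_n}\bar u=\frac1\delta,\qquad
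|\nabla_{x'}\bar u|\le\frac{C}{\sqrt\delta},\qquad
|\Delta\bar u|\le\frac C\delta\qquad\text{in }\Omega_{R_0}.
\end{equation}
In particular, $|\nabla\bar u|\le C/\e$ in $\Om$.

The first proposition reduces the problem to finding $C_1-C_2$ up to an error $O(\e)$.

\begin{prop}\label{prop_grad}
Let $v$ be harmonic in $\Om$ and continuous on its closure, with $|v|\le1$ and $v$ equal to a constant $c_i$ on $\partial D_i$, $i=1,2$. Let $H_v$ be the harmonic function in $\Omega$ that agrees with $v$ on $\partial\Omega$. Then
$$
|\nabla v-(c_1-c_2)\nabla\bar u-\nabla H_v|\le C\quad\text{in }\Om .
$$
\end{prop}

For $i=1,2$ and $j=0,1,2$, let $a_{ij}=\int_{\partial D_i}\partial_\nu v_j$. Green's formula gives
\begin{equation}\label{aij}
a_{ij}=\int_{\Om}\nabla v_i\cdot\nabla v_j
\end{equation}
for $j=1,2$, and also for $j=0$ if $\varphi\in C^3(\partial\Omega)$. In particular $a_{12}=a_{21}$. Set
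$$
\alpha_i=a_{i1}+a_{i2}=-\int_{\partial\Omega}\partial_\nu v_i,\qquad
\alpha=\alpha_1+\alpha_2,\qquad \beta_i=a_{i0}.
$$

\begin{prop}\label{prop_flux}
We have $\alpha_1^*+\alpha_2^*>0$. If $\|\varphi\|_{C^0(\partial\Omega)}\le1$, then $|\beta_i^*|\le C$ and
$$
|\alpha_i-\alpha_i^*|+|\beta_i-\beta_i^*|\le\frac{C\e}{\rho_n(\e)},\qquad i=1,2.
$$
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm1}]
By linearity we may assume $\|\varphi\|_{C^0(\partial\Omega)}=1$. Write $J=C_1-C_2$ and $\rho=\rho_n(\e)$. By \eqref{dec}, the flux conditions in \eqref{u} are $a_{i1}C_1+a_{i2}C_2+\beta_i=0$. The first of them and the sum of the two read
\begin{equation}\label{sys}
a_{11}J+\alpha_1C_2+\beta_1=0,\qquad
\alpha_1J+\alpha C_2+\beta_1+\beta_2=0 .
\end{equation}
Eliminating $C_2$, we find
$$
\Big(a_{11}-\frac{\alpha_1^2}{\alpha}\Big)J=\frac{\alpha_1\beta_2-\alpha_2\beta_1}{\alpha}.
$$
Multiply by $\rho/\kappa_n$. Theorem \ref{thm_energy}, Proposition \ref{prop_flux} and \eqref{Q} give
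$$
\big(1-\widetilde M\rho+O(\e)\big)J=\frac{Q[\varphi]}{\Theta}\rho+O(\e),
$$
and therefore
$$
J=\frac{Q[\varphi]}{\Theta}\,\frac{\rho}{1-\widetilde M\rho}+O(\e).
$$
The second equation in \eqref{sys} now shows that $C_2$ is bounded, so $|u|\le C$ by the maximum principle. Proposition \ref{prop_grad} and the bound $|\nabla\bar u|\le C/\e$ yield
$$
\nabla u=\frac{Q[\varphi]}{\Theta}\,\frac{\rho}{1-\widetilde M\rho}\,\nabla\bar u+\nabla H+O(1).
$$
For $n=3$ this is (ii). For $n=2$ we have $\rho/(1-\widetilde M\rho)=\sqrt\e+O(\e)$, which gives (i). The last two assertions are the usual interior and global gradient bounds for $H$ in the fixed domain $\Omega$.
\end{proof}

\subsection{Proof of Proposition \ref{prop_grad}}

We use two standard estimates.
\begin{itemize}
\item[(E1)] \cite[Theorem 3.9]{gt} If $w\in C^2(\overline{B_r(z)})$, then
$$
|\nabla w(z)|\le C(n)\Big(\frac1r\sup_{B_r(z)}|w|+r\sup_{B_r(z)}|\Delta w|\Big).
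$$
\item[(E2)] \cite[Theorem 2.10, Corollary 6.7, Lemma 6.18]{gt} Let $U$ be the ball $B_{2r}(z)$, or its part on one side of a $C^3$ graph. Let $f\in C^0(\overline U)$ be harmonic in $U$, with $C^3$ values on the graph. Then $f$ is $C^2$ up to the graph, and $\|f\|_{C^2(U\cap B_r(z))}$ is bounded in terms of $r$, $\sup|f|$, and the $C^3$ norms of the graph and of the values on it.
\end{itemize}

\begin{proof}[Proof of Proposition \ref{prop_grad}]
\textbf{STEP 1.} Outside the gap.
Since $|H_v|\le1$, the derivatives of $H_v$ of order at most three are bounded in a fixed neighbourhood of $\overline{D_1^*\cup D_2^*}$. The harmonic function $v-H_v$ is bounded by $2$, vanishes on $\partial\Omega$, and equals $c_i-H_v$ on $\partial D_i$. Outside any fixed neighbourhood of the origin, these three boundaries stay apart uniformly in $\e$, and each is a translate of a fixed hypersurface. Hence (E2) gives
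\begin{equation}\label{out}
\|v-H_v\|_{C^2(\Om\setminus\Omega_r)}\le C(r),\qquad 0<r\le R_0 .
\end{equation}
By \eqref{ubar} and \eqref{dubar}, also $|\nabla\bar u|\le C(r)$ in $\Om\setminus\Omega_r$. It thus suffices to bound the gradient of
$$
w=v-c_2-(c_1-c_2)\bar u
$$
in $\Omega_R$, for one small fixed $R$. Note that $w=0$ on the top and bottom of the gap, and that $|\Delta w|\le C/\delta$.

\medskip\noindent\textbf{STEP 2.} The barrier.
Let $m=\min\{s,\delta-s\}$ be the vertical distance to the inclusions, and let
$$
\psi=s(1-\bar u)=\frac{s(\delta-s)}{\delta}.
$$
In the gap $m/2\le\psi\le m$, and by \eqref{dubar},
$$
\Delta\psi=(1-\bar u)\Delta s-2\nabla s\cdot\nabla\bar u-s\Delta\bar u=-\frac2\delta+O(1).
$$
Fix $R<R_0/2$, and then $\e_0$, so small that $\Omega_{2R}$ lies in the neighbourhood from Step 1 and
$$
\Delta\psi\le-\frac1\delta,\qquad \delta\le R,\qquad |\nabla_{x'}h_i|\le1\qquad\text{in }\Omega_{2R}.
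$$
On the side $|x'|=2R$ we have $|\nabla w|\le C$ by Step 1, and hence $|w|\le Cm\le2C\psi$. So for a large constant $K$, the functions $K\psi\pm w$ are superharmonic in $\Omega_{2R}$ and nonnegative on its boundary. By the maximum principle,
$$
|w|\le K\psi\le Km\quad\text{in }\Omega_{2R}.
$$

\noindent\textbf{STEP 3.} The gradient.
Let $z\in\Omega_R$ and $r=m(z)/4$, so that $r<R$. In the cylinder $|x'|<2R$ the function $m$ is Lipschitz with constant at most $2$. Thus $2r\le m\le6r$ on $\overline{B_r(z)}$, and this ball lies in $\Omega_{2R}$. On it, $|w|\le Cr$ and $|\Delta w|\le C/\delta\le C/m\le C/r$. Now (E1) gives $|\nabla w(z)|\le C$.
\end{proof}

\subsection{Proof of Proposition \ref{prop_flux}}\label{sub_flux}

As $\e$ increases, the surface $S=\partial D_1\cup\partial D_2$ moves with normal velocity
$$
V=\tfrac12\,e_n\cdot\nu\quad\text{on }\partial D_1,\qquad
V=-\tfrac12\,e_n\cdot\nu\quad\text{on }\partial D_2 .
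$$
The following lemma is Hadamard's formula for this motion. We include its short proof.

\begin{lemma}\label{lem_had}
Let $\varphi\in C^3(\partial\Omega)$. For $i=1,2$ and $j=0,1,2$, the function $\e\mapsto a_{ij}$ is differentiable on $(0,\e_0)$, and
$$
\frac{da_{ij}}{d\e}=-\int_S(\nabla v_i\cdot\nabla v_j)\,V\,d\sigma .
$$
\end{lemma}

\begin{proof}
Let $f_\e$ be a linear combination of $v_0,v_1,v_2$ with fixed coefficients, and let $E(\e)=\int_{\Om}|\nabla f_\e|^2$. By \eqref{aij} and polarization, it is enough to show that $E'(\e)=-\int_S|\nabla f_\e|^2V$. We fix $\e$ and write $f=f_\e$, which is $C^2$ up to the boundary. In this proof only, constants may depend on $\e$ and $f$.

Choose $X\in C_c^\infty(\Omega;\mathbb R^n)$ equal to $e_n/2$ near $\overline{D_1}$ and to $-e_n/2$ near $\overline{D_2}$. For small $|t|$, the map $\Phi_t=\mathrm{id}+tX$ is a diffeomorphism from $\Om$ onto the corresponding region with parameter $\e+t$. Put $g_t=f_{\e+t}\circ\Phi_t$. Then $g_t-f\in H_0^1(\Om)$, and a change of variables gives
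$$
\dv(A_t\nabla g_t)=0,\qquad E(\e+t)=\int_{\Om}A_t\nabla g_t\cdot\nabla g_t,
$$
where
\begin{gather*}
A_t=(\det D\Phi_t)(D\Phi_t)^{-1}(D\Phi_t)^{-T}=I+tB+O(t^2),\\
B=(\dv X)I-DX-DX^T .
\end{gather*}
Testing both this equation and $\Delta f=0$ with $g_t-f$, we obtain $\|\nabla(g_t-f)\|_{L^2}=O(|t|)$ and
$$
E(\e+t)-E(\e)=\int_{\Om}(A_t-I)\nabla g_t\cdot\nabla f
=t\int_{\Om}B\nabla f\cdot\nabla f+O(t^2).
$$
Since $f$ is harmonic, we have Rellich's identity
$$
B\nabla f\cdot\nabla f=\dv\big(|\nabla f|^2X-2(X\cdot\nabla f)\nabla f\big).
$$
The field in parentheses vanishes near $\partial\Omega$. On $S$ the gradient of $f$ is parallel to $\nu$, so the normal component of the field is $-|\nabla f|^2V$. The divergence theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_flux}]
Apply Proposition \ref{prop_grad} to $v_0$, $v_1+v_2$ and $v_i$. Together with \eqref{int} and \eqref{dubar}, it gives
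\begin{equation}\label{onS}
|\nabla v_0|+|\nabla(v_1+v_2)|\le C\quad\text{on }S,\qquad
\int_S|\nabla v_i|\,d\sigma\le\frac C{\rho_n(\e)} .
\end{equation}

\noindent\textbf{STEP 1.} The limits.
By \eqref{out} and the Arzel\`a--Ascoli theorem, every sequence $\e\to0$ has a subsequence along which $v_0-H$, $v_1$ and $v_2$ converge in $C^1$ near each point of $\overline{\Om^*}\setminus\{0\}$. Near a point of $\partial D_i^*$, this is meant after translating $D_i$ back to $D_i^*$. The limit of $v_j$ is a bounded solution of the problem defining $v_j^*$.

That problem has only one bounded solution. Indeed, for each $\eta>0$ the function $\eta\log(\operatorname{diam}\Omega/|x|)$ is nonnegative and superharmonic in $\Om^*$ and tends to $+\infty$ at the origin. By the maximum principle it dominates the difference of any two bounded solutions, and we let $\eta\to0$.

Consequently $\alpha_i\to\alpha_i^*$ as $\e\to0$. By \eqref{onS} and bounded convergence, $\beta_i\to\beta_i^*$ and $|\beta_i|+|\beta_i^*|\le C$. Extended by $1$ to the inclusions, $v_1+v_2$ belongs to $H_0^1(\Omega)$. So \eqref{aij} and Poincar\'e's inequality give
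$$
\alpha=\int_\Omega|\nabla(v_1+v_2)|^2\ge\frac{|D_1^*|}{C},
$$
and hence $\alpha_1^*+\alpha_2^*>0$.

\medskip\noindent\textbf{STEP 2.} The rate.
By Step 1, $\beta_i$ and $\beta_i^*$ are bounded linear functionals of $\varphi\in C^0(\partial\Omega)$. By density we may therefore assume $\varphi\in C^3(\partial\Omega)$. Lemma \ref{lem_had} and \eqref{onS} give
$$
\Big|\frac{d\alpha_i}{d\e}\Big|+\Big|\frac{d\beta_i}{d\e}\Big|
\le\int_S|\nabla v_i|\,\big(|\nabla(v_1+v_2)|+|\nabla v_0|\big)\,d\sigma
\le\frac C{\rho_n(\e)} .
$$
Integrating over $(0,\e)$ and using \eqref{int} finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm_energy}}\label{sec_energy}

\begin{proof}[Proof of Theorem \ref{thm_energy}]
\textbf{STEP 1.} The derivative of the energy.
Proposition \ref{prop_grad} gives $\nabla v_i=\pm\nabla\bar u+O(1)$. On both the top and the bottom of $\Omega_{R_0}$ we thus have, by \eqref{dubar},
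$$
|\nabla v_i|^2=\frac1{\delta^2}+O\Big(\frac1\delta\Big),\qquad V\,d\sigma=\frac12\,dx' .
$$
On the rest of $S$, $\nabla v_i$ is bounded. By Lemma \ref{lem_had} and \eqref{int},
\begin{equation}\label{force}
\frac{da_{ii}}{d\e}=-\int_{|x'|<R_0}\frac{dx'}{\delta^2}+O\Big(\frac1{\rho_n(\e)}\Big).
\end{equation}

\noindent\textbf{STEP 2.} The explicit integral.
Rotate the $x'$-axes to diagonalize the Hessian in \eqref{h}. Since $h_1-h_2\in C^{3,1}$,
$$
\delta=q+p(x')+O(|x'|^4),\qquad q=\e+\frac12\sum_{j=1}^{n-1}\lambda_jx_j^2,
$$
where $p$ is a homogeneous cubic polynomial. Both $\delta$ and $q$ are comparable to $\e+|x'|^2$, so Taylor's formula for $t\mapsto t^{-2}$ gives
$$
\frac1{\delta^2}=\frac1{q^2}-\frac{2p}{q^3}+O\Big(\frac{|x'|^4}{q^3}+\frac{|x'|^6}{q^4}\Big)
=\frac1{q^2}-\frac{2p}{q^3}+O\Big(\frac1\delta\Big).
$$
The odd function $p/q^3$ has integral zero over $|x'|<R_0$, and the integral of $q^{-2}$ over $|x'|>R_0$ is bounded. Hence the integral in \eqref{force} may be replaced by $\int_{\mathbb R^{n-1}}q^{-2}dx'$. Substituting $x_j=(2\e/\lambda_j)^{1/2}y_j$, we find
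$$
\int_{\mathbb R^{n-1}}\frac{dx'}{q^2}
=\e^{\frac{n-5}2}\prod_{j=1}^{n-1}\sqrt{\frac2{\lambda_j}}\,
\int_{\mathbb R^{n-1}}\frac{dy}{(1+|y|^2)^2}
=\begin{cases}\frac12\kappa_2\,\e^{-3/2},&n=2,\\ \kappa_3\,\e^{-1},&n=3,\end{cases}
$$
because the last integral equals $\pi/2$ for $n=2$ and $\pi$ for $n=3$. In both cases the result is $-\frac{d}{d\e}\big(\kappa_n/\rho_n(\e)\big)$.

\medskip\noindent\textbf{STEP 3.} Integration in $\e$.
We have shown that
$$
\left|\frac d{d\e}\Big(a_{ii}-\frac{\kappa_n}{\rho_n(\e)}\Big)\right|\le\frac C{\rho_n(\e)} .
$$
By \eqref{int} the right side is integrable at $\e=0$. Therefore $a_{ii}-\kappa_n/\rho_n(\e)$ has a finite limit $M_i$ as $\e\to0$, and differs from it by at most $C\e/\rho_n(\e)$. Since $a_{ii}=\int_{\Om}|\nabla v_i|^2$, the theorem follows.
\end{proof}

\end{document}
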